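# Asymptotic Optimality of the Gibbs Sampler for Hidden Markov Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbs sampler was introduced to restore noisy images, but guarantees that it does so in nearly linear time have required weak dependence in the posterior. We show that this condition is unnecessary. For any finite range prior in the plane, at any temperature and noise level, a single run from any starting point approximates the posterior marginals, on average over the sites, within a number of sweeps that does not depend on the size of the image. For stationary fields in higher dimensions the same holds outside a countable set of noise levels, and at every noise level if a little noise is first added to the data, as in noisy approximate Bayesian computation.

## 1. Introduction

A basic task in spatial statistics is to recover a field of labels from a corrupted copy. Suppose that a Markov random field $X$ is observed through independent noise on a large cube $\Lambda$, giving data $Y_\Lambda$. For any loss that is a sum over sites, the Bayes rule is determined by the marginals $\mathbb P(X_v\in\cdot\mid Y_\Lambda)$. In general these cannot be computed exactly. The standard remedy is to run the Gibbs sampler of Geman and Geman (1984) and record how often each site takes each label (Marroquin, Mitter and Poggio, 1987).

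How long the sampler must run has been a question since its introduction. Frigessi, Martinelli and Stander (1997) showed that $O(N\log N)$ updates suffice for $N$ sites under spatial mixing conditions. Without these conditions their bound is exponential in a power of $N$. Gibbs (2000) gave explicit bounds for image restoration with weak interactions. More recently El Alaoui, Eldan, Gheissari and Piana (2023) proved fast relaxation for ferromagnetic Ising models in independent random fields under weak spatial mixing. None of these results covers a general strongly dependent prior observed through substantial noise, which is the case in which a prior is most useful.

Two other lines of work are close to ours. El Alaoui and Montanari (2021) proved that on amenable graphs the posterior marginals can be approximated by exhaustive computation in local windows, provided that a small fraction of the labels is revealed, for almost every value of that fraction. Their result concerns a different algorithm and does not say what a Markov chain will do. Liu, Mohanty, Raghavendra, Rajaraman and Wu (2024) asked which problems a slowly mixing chain can nevertheless solve, and obtained guarantees for several examples from local stationarity. To our knowledge it has remained open whether the Gibbs sampler attains the Bayes risk on a lattice in linear time without a mixing assumption. The aim of this paper is to answer that question.

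Also related is the analysis of approximate Bayesian computation (ABC) by Dean and Singh (2011), which builds on Dean, Singh, Jasra and Peters (2014). They regard an approximate procedure as exact inference in a perturbed model, and they measure its bias through relative log likelihoods, changing the noise at one observation at a time. We use such a change of the noise in Lemmas 6 and 7, and a sampler that has not converged can likewise be described by a perturbed model.

### 1.1 Contributions and Structure

The output of the sampler and the data together define a perturbed model in which the data have exactly the right law. We first show that the local distributions of this model approach the true ones after a bounded number of sweeps. This holds in every dimension and at every noise level. We deduce that in the plane the usual ergodic average recovers the posterior marginals, uniformly over priors, scan orders and starting points. For stationary fields in any dimension we prove the same at all but countably many noise levels, and show that a noisy ABC step removes the exceptions. Finally we give rates, and show that the potential may be replaced by an estimate.

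Several ingredients have earlier sources. The use of entropy dissipation to obtain the local Gibbs property is due to Holley (1971). Lemma 4 is a quantitative relative of the theory of relative equilibrium states (Walters, 1986). The influence of a hidden boundary on the posterior was studied, under the name conditional mixing, by Rebeschini and van Handel (2015). We need only averaged bounds on it. Lemma 6 is a version of the area argument of Montanari (2008) and El Alaoui and Montanari (2021). Lemma 7 adapts the argument of Aizenman and Wehr (1990), in the spirit of its quantitative forms by Chatterjee (2018) and Dario, Harel and Peled (2024). These bounds concern boundaries drawn from the true model. The main new step is to show that they also apply to the boundaries that the sampler produces.

Section 2 gives the notation and assumptions, Section 3 the results and Section 4 a summary. The proofs are in four appendices.

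## 2. Notation and Assumptions

### 2.1 Notation and Main Assumptions

Let $E$ be a finite set and let $X=(X_v)_{v\in\mathbb Z^d}$ take values in $E^{\mathbb Z^d}$. Distances on $\mathbb Z^d$ are in the maximum norm. We write $b_\ell(v)$ for the cube of sites within distance $\ell$ of $v$. The data are observed on a cube $\Lambda$ of side $n$.

We assume that $X$ is a Gibbs field for a potential $(U_v)_{v\in\mathbb Z^d}$. That is, for finite $B$,
$$
\mathbb P(X_B=x\mid X_{B^c}=\xi)\propto\exp\Big(-\sum_vU_v(x\xi)\Big),
$$
where the sum is over the terms that involve $B$. The potential need not be translation invariant and the Gibbs field need not be unique.

Given $X$, the observations $Y_v$ are independent with laws $\Phi(X_v,\cdot)$ on a standard Borel space. Set
$$
u=\frac1{|E|}\sum_{x\in E}\Phi(x,\cdot),\qquad g(x,\cdot)=\frac{d\Phi(x,\cdot)}{du}\le|E| .
$$
The conditional law of $X_B$ given $X_{B^c}=\xi$ and $Y=y$ is then
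$$
\Gamma_B(x\mid\xi,y)\propto\exp\Big(-\sum_vU_v(x\xi)\Big)\prod_{v\in B}g(x_v,y_v). \tag{1}
$$
We also write $\Gamma_B$ for the Markov kernel that redraws the labels in $B$ from (1), and $\Gamma_v$ when $B=\{v\}$.

The total variation distance is denoted by $\|\cdot\|$, the Euclidean norm by $|\cdot|$, relative entropy by $D$ and mutual information by $I$. For $\eta\in[0,1]$ the perturbed observation kernel is
$$
\Phi_\eta(x,\cdot)=(1-\eta)\Phi(x,\cdot)+\eta u .
$$
Data $Y^\eta$ with this kernel are obtained by replacing each $Y_v$, independently with probability $\eta$, by a draw from $u$.

### 2.2 Particular Assumptions

The first three of the following assumptions are in force throughout.

**(A1)** There are $r\ge1$ and $\beta<\infty$ such that each $U_v$ depends only on the labels in $b_r(v)$ and $|U_v|\le\beta$.

**(A2)** $M:=\int(\min_xg(x,y))^{-1}\,u(dy)<\infty$.

**(A3)** The measures $\Phi(x,\cdot)$, $x\in E$, are linearly independent.

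**(A4)** The law of $X$ is translation invariant.

Positive constants $C$ and $c$ depend only on $d,r,\beta,E$ and $\Phi$, and may change from line to line. For a cube $B$ we let $B^+$ be the cube of sites within distance $2r$ of $B$, and $\partial B=B^+\setminus B$. By (A1), the law (1) depends on $\xi$ only through $\xi_{\partial B}$.

**Remark 1.** No smallness of $\beta$ is required. Assumptions (A2) and (A3) hold for Gaussian noise of any positive variance added to distinct grey levels. They also hold for every finite channel with positive entries and full row rank.

## 3. The Gibbs Sampler

### 3.1 Structure of the Estimator

**Procedure 1 (Gibbs sampler).** Fix the labels outside $\Lambda$ arbitrarily. Choose the initial state $\sigma^0$ on $\Lambda$ as any function of $Y_\Lambda$ and of independent randomness. Obtain $\sigma^s$ from $\sigma^{s-1}$ by one sweep, that is, by applying $\Gamma_v$ once for each $v\in\Lambda$ in any prescribed order. Estimate the marginal at $v$ by
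$$
\hat\pi_v=\frac1t\sum_{s=0}^{t-1}\delta_{\sigma^s_v}.
$$

The procedure uses fewer than $t|\Lambda|$ single site updates. We measure its error by
$$
\mathrm{Err}=\frac1{|\Lambda|}\sum_{v\in\Lambda}\mathbb E\,\big\|\hat\pi_v-\mathbb P(X_v\in\cdot\mid Y_\Lambda)\big\| . \tag{2}
$$
For any loss with values in $[0,1]$, the decision rule based on $\hat\pi$ exceeds the Bayes risk per site by at most $2\,\mathrm{Err}$. We write $\mathrm{Err}^\eta$ for (2) when both the data and the algorithm use $\Phi_\eta$ in place of $\Phi$.

Let $\sigma$ be the state $\sigma^s$ at an independent time $s$ that is uniform on $\{0,\dots,t-1\}$. The law of $(\sigma,Y)$ is our perturbed model. Its data have the true law, and its exact posterior marginals are the quantities $\mathbb E[\hat\pi_v\mid Y]$ that the sampler computes.

### 3.2 Theoretical Results

For $t\ge2$ define
$$
a=a(t,n)=\min\{(\log t)^{1/d},\,n^{1/2}\}.
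$$
The key result says that the perturbed model is locally close to the true one. It is proved in Appendix B.

**Theorem 1.** *Suppose that (A1)–(A3) hold. For every $d$ and every $\ell\ge1$,*
$$
\frac1{|\Lambda|}\sum_S\big\|\mathrm{Law}(\sigma_S,Y_S)-\mathrm{Law}(X_S,Y_S)\big\|\le C^{\ell^d}a^{-1/2},
$$
*where the sum is over the cubes $S\subset\Lambda$ of side $\ell$.*

Theorem 1 does not yet control (2), because the sampler could depend on distant data in a spurious way. The next two theorems deal with this. They are proved in Appendix C.

**Theorem 2.** *Suppose that (A1)–(A3) hold and $d\le2$. For every $\delta>0$ there are $t_0$ and $n_0$, depending only on $\delta,r,\beta,E$ and $\Phi$, such that*
$$
\mathrm{Err}\le\delta\qquad\text{for all }t\ge t_0\text{ and }n\ge n_0 .
$$

Thus $O(|\Lambda|)$ updates give a restoration whose risk is within any fixed tolerance of the Bayes risk. In higher dimensions we also consider the following variant. It perturbs the data and the model in the same way, as noisy ABC does (Dean et al., 2014; Fearnhead and Prangle, 2012).

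**Procedure 2 (noisy ABC Gibbs sampler).** Given $\eta\in(0,1/2]$, generate $Y^\eta_\Lambda$ from $Y_\Lambda$. Apply Procedure 1 to $Y^\eta_\Lambda$ with the kernel $\Phi_\eta$.

Let $\mathrm{Err}^\eta_{\mathrm{ABC}}$ be (2) for this procedure, with the error still measured against the posterior given the *original* data. Define the infinite volume Bayes risk
$$
R(\eta)=\mathbb E\,\big|\delta_{X_0}-\mathbb P(X_0\in\cdot\mid Y^\eta)\big|^2 ,
$$
which is nondecreasing in $\eta$.

**Theorem 3.** *Suppose that (A1)–(A4) hold, let $d$ be arbitrary and let $\eta\in(0,1/2]$.*

*(i) We have*
$$
\limsup_{t,n\to\infty}\mathrm{Err}^\eta\le C\,\big(R(\eta)-R(\eta-)\big)^{1/2}.
$$
*In particular $\mathrm{Err}^\eta\to0$ for all but countably many $\eta$.*

*(ii) We have*
$$
\limsup_{t,n\to\infty}\mathrm{Err}^\eta_{\mathrm{ABC}}\le C\,\big(R(\eta)-R(0)\big)^{1/2},
$$
*and the right hand side tends to zero as $\eta\to0$.*

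Here $t$ and $n$ tend to infinity with no relation between them, so $t$ may again be chosen independently of $n$.

**Remark 2.** If $\Phi$ is a binary symmetric channel then so is $\Phi_\eta$. Applying part (i) to countably many channels $\Phi$ shows that Procedure 1 is asymptotically optimal for all but countably many flip probabilities in $(0,1/2)$. Part (ii) has no exceptional channels.

### 3.3 Asymptotic Rates of Convergence

It is the data that free the sampler from its starting point, as the following example shows.

**Example 1.** Let $X$ be the plus phase of the planar Ising model at low temperature, with magnetisation $m^*>0$. Start the sampler with every label equal to $-1$, inside and outside $\Lambda$. Suppose that the observations carry no information, so that (A3) fails. By monotonicity $\mathbb E\sigma^s_v\le-m^*$ for all $s$ and $v$, and hence $\mathrm{Err}\ge m^*$ for all $t$ and $n$. With Gaussian noise of any finite variance, in contrast, Theorem 2 applies.

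The rates below need no stationarity. The proofs are in Appendix D.

**Theorem 4.** *Suppose that (A1)–(A3) hold and $a\ge C$.*

*(i) If $d\le2$, then $\mathrm{Err}\le C(\log\log\log a)^{-1/4}$.*

*(ii) For every $d$, $\ \int_0^{1/2}\mathrm{Err}^\eta\,d\eta\le C(\log a)^{-1/(2d)}$.*

**Theorem 5.** *Suppose that the sampler uses a potential $\hat U$, possibly depending on the data, which satisfies (A1) and $\sup_v\sup|\hat U_v-U_v|\le\epsilon$. Then Theorems 1 and 4 hold with $a$ replaced by $\min\{a,1/\epsilon\}$.*

## 4. Summary

We have shown that the Gibbs sampler computes the posterior marginals of a hidden Markov random field, to any fixed average accuracy, at a cost proportional to the number of sites. No mixing condition is needed. In the plane this holds for every noise kernel satisfying (A2) and (A3). For stationary fields in higher dimensions it holds outside a countable set of noise levels, and noisy ABC covers the remaining levels.

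The guarantees are averages over the sites and over data drawn from the model. They do not assert that the chain mixes in total variation. The dependence of $t_0$ on the accuracy is far too poor to guide practice, and we do not know its true order. We also do not determine whether Procedure 1 can fail at the exceptional noise levels when $d\ge3$.

## Appendix A: Auxiliary Results

We use the following standard facts: Pinsker's inequality in the form $\|\mu-\nu\|^2\le D(\mu\|\nu)$; the chain rule and data processing inequality for $D$; the convexity of $I(Z;W)$ in the conditional law of $Z$ given $W$; and the inequality
$$
D\Big(\mu\,\Big\|\bigotimes_j\nu_j\Big)\ge\sum_jD(\mu_j\|\nu_j),
$$
where $\mu_j$ are the marginals of $\mu$.

Put $h(y)=\log(|E|/\min_xg(x,y))$. By (A2), $h\in L^2(u)$. For a law $\rho$ on $E$ write $\rho g=\sum_x\rho(x)g(x,\cdot)$, and let $\rho^y$ be the posterior obtained from the prior $\rho$ and the observation $y$. Let $\Phi^S$ be the product kernel on a finite set of sites $S$.

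**Lemma 1.** *Let $\lambda,\lambda'$ be laws on $E^S$ and let $\rho,\rho'$ be laws on $E$. Then*

*(i) $\|\lambda-\lambda'\|\le C^{|S|}\|\lambda\Phi^S-\lambda'\Phi^S\|$;*

*(ii) $\int\|\rho'^{\,y}-\rho^y\|\,(\rho'\Phi)(dy)\le2\|\rho'-\rho\|$;*

*(iii) $|\log(\rho'g/\rho g)|\le h$ and $\int|\log(\rho'g/\rho g)|\,du\le C\|\rho'-\rho\|$.*

*The constant in (A2) and those above can be chosen to serve for all $\Phi_\eta$ with $\eta\le1/2$.*

*Proof.* The functions $g(x,\cdot)$ are bounded and linearly independent in $L^2(u)$. Their dual basis in their span consists of bounded functions $\psi_x$ with $\int\psi_x\,d\Phi(x',\cdot)=\mathbb 1_{x=x'}$. Hence $\lambda(x)=\int\prod_v\psi_{x_v}(y_v)\,(\lambda\Phi^S)(dy)$, which gives (i).

For (ii), twice the left hand side equals
$$
\int\sum_x\Big|\rho'(x)g(x,\cdot)-\frac{\rho'g}{\rho g}\,\rho(x)g(x,\cdot)\Big|\,du\le\sum_x|\rho'(x)-\rho(x)|+\int|\rho g-\rho'g|\,du\le4\|\rho'-\rho\| .
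$$
Part (iii) follows from $\min_xg(x,\cdot)\le\rho g\le|E|$, the mean value theorem and (A2).

The kernel $\Phi_\eta$ has the same $u$ and has density $(1-\eta)g+\eta$. By convexity, and since $M\ge1$, it satisfies (A2) with the same $M$. Its dual functions can be taken to be $(\psi_x-\eta/|E|)/(1-\eta)$. ∎

All the estimates below therefore hold uniformly for the kernels $\Phi_\eta$, $\eta\le1/2$.

**Lemma 2.** *For a cube $B$ of side $L$ and all $x,\xi,\xi',y$,*
$$
\Gamma_B(x\mid\xi,y)\le e^{CL^{d-1}}\,\Gamma_B(x\mid\xi',y).
$$
*The same bound holds for the prior conditional laws $\mathbb P(X_B=x\mid X_{B^c}=\xi)$.*

*Proof.* At most $CL^{d-1}$ of the terms $U_v$ involve both $B$ and its complement, and each is bounded by $\beta$. ∎

## Appendix B: Proof of Theorem 1

Theorem 1 follows from two lemmas. Let $\nu_s$ be the conditional law of $\sigma^s$ given the data, so that $\bar\nu=t^{-1}\sum_{s=0}^{t-1}\nu_s$ is that of $\sigma$. For a cube $B\subset\Lambda$ let $\delta(B)$ be the expected total variation distance between the marginals of $\bar\nu$ and $\bar\nu\Gamma_B$ on $B^+$.

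**Lemma 3.** *Summing over the cubes $B\subset\Lambda$ of side $L$,*
$$
\frac1{|\Lambda|}\sum_B\delta(B)\le e^{CL^d}t^{-1/2}+CL^{-d}.
$$

*Proof.* Fix the data, and let $\mu$ be the law (1) on $\Lambda$ with the boundary labels used by the sampler. Every configuration has $\mu$-probability at least $\exp(-\sum_{v\in\Lambda}(C+h(Y_v)))$. Hence $\mathbb E D(\nu_0\|\mu)\le C|\Lambda|$.

For any law $\nu$ the chain rule gives
$$
D(\nu\|\mu)-D(\nu\Gamma_v\|\mu)=D(\nu\|\nu\Gamma_v).
$$
Let $\Delta_{s,v}\ge0$ be this decrease at the update of $v$ in sweep $s$. The decreases sum to at most $D(\nu_0\|\mu)$, so by the Cauchy–Schwarz inequality
$$
\frac1{t|\Lambda|}\sum_{s=1}^t\sum_{v\in\Lambda}\mathbb E\,\Delta_{s,v}^{1/2}\le Ct^{-1/2}. \tag{B-1}
$$

Fix $B$ and $s$. Let $\lambda$ be the marginal of $\nu_{s-1}$ on $B^+$, and put $e_s(B)=\sum_{v\in B^+\cap\Lambda}\Delta_{s,v}^{1/2}$. Updates outside $B^+$ do not change the marginal on $B^+$. By Pinsker's inequality, this marginal therefore stays within $e_s(B)$ of $\lambda$ throughout sweep $s$.

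For $v\in B$ the kernel $\Gamma_v$ involves only labels in $B^+$. If $\lambda'$ is the marginal just before $v$ is updated, then both $\lambda'$ and $\lambda'\Gamma_v$ are within $e_s(B)$ of $\lambda$. Thus $\|\lambda\Gamma_v-\lambda\|\le2e_s(B)$. Let $T$ be the product of the kernels $\Gamma_v$, $v\in B$, in a fixed order. Telescoping gives
$$
\|\lambda T-\lambda\|\le2|B|\,e_s(B).
$$

The kernel $T$ fixes the labels in $\partial B$ and satisfies $\Gamma_BT=\Gamma_B$. It gives every configuration in $B$ probability at least
$$
\kappa=\exp\Big(-\sum_{v\in B}(C+h(Y_v))\Big).
$$
Since $\lambda$ and $\lambda\Gamma_B$ have the same marginal on $\partial B$, it follows that
$$
\|\lambda-\lambda\Gamma_B\|\le\|\lambda-\lambda T\|+(1-\kappa)\|\lambda-\lambda\Gamma_B\| .
$$
Hence $\|\lambda-\lambda\Gamma_B\|\le2|B|e_s(B)/\kappa$.

Given $X$, the variables $h(Y_v)$ are independent with bounded second moments. By Chebyshev's inequality, $1/\kappa\le e^{CL^d}$ outside an event of probability at most $CL^{-d}$. On that event we bound the distance by one. Now average over $s$ and sum over $B$. Each site lies in at most $CL^d$ of the sets $B^+$, so (B-1) completes the proof. ∎

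**Lemma 4.** *Let $B\subset\Lambda$ be a cube of side $L$. Summing over the cubes $S\subset B$ of side $\ell$,*
$$
L^{-d}\sum_S\big\|\mathrm{Law}(\sigma_S,Y_S)-\mathrm{Law}(X_S,Y_S)\big\|\le\delta(B)+C^{\ell^d}L^{-1/2}.
$$

*Proof.* Obtain $\tilde\sigma$ from $\sigma$ by applying $\Gamma_B$. Let $\tilde P$ and $P$ be the laws of $(\tilde\sigma_B,Y_B)$ and $(X_B,Y_B)$. The law of $(\sigma_B,Y_B)$ is within $\delta(B)$ of $\tilde P$, so it suffices to compare $\tilde P$ with $P$.

These two laws have the same marginal for $Y_B$. Under each of them, the conditional law of the labels given $Y_B$ is a mixture of the laws $\Gamma_B(\cdot\mid\xi,Y_B)$. Lemma 2 therefore gives $\tilde P\le e^{CL^{d-1}}P$, and so
$$
D(\tilde P\|P)\le CL^{d-1}. \tag{B-2}
$$

We now apply the chain rule in the other order, conditioning on the labels. Under $P$ the data are then independent, so
$$
\mathbb E\,D\Big(\tilde P(Y_B\in\cdot\mid\tilde\sigma_B)\,\Big\|\,\bigotimes_{v\in B}\Phi(\tilde\sigma_v,\cdot)\Big)\le CL^{d-1}. \tag{B-3}
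$$
Let $\lambda_S$ be the law of $\tilde\sigma_S$. Let $\varepsilon_S$ be the distance between the law of $(\tilde\sigma_S,Y_S)$ and the law $\lambda_S(x)\Phi^S(x,dy)$. For any family of disjoint cubes $S$, (B-3), superadditivity and Pinsker's inequality give $\sum_S\varepsilon_S^2\le CL^{d-1}$. The cubes of side $\ell$ in $B$ split into at most $\ell^d$ such families. By the Cauchy–Schwarz inequality,
$$
L^{-d}\sum_{S\subset B}\varepsilon_S\le C\ell^{d/2}L^{-1/2}. \tag{B-4}
$$

Let $\pi_S$ be the law of $X_S$. The law of $Y_S$ is exactly $\pi_S\Phi^S$, so $\|\pi_S\Phi^S-\lambda_S\Phi^S\|\le\varepsilon_S$. Lemma 1(i) gives $\|\pi_S-\lambda_S\|\le C^{\ell^d}\varepsilon_S$. Thus the laws of $(\tilde\sigma_S,Y_S)$ and $(X_S,Y_S)$ are within $(1+C^{\ell^d})\varepsilon_S$ of each other, and (B-4) proves the lemma. ∎

*Proof of Theorem 1.* Take $L=\lfloor ca\rfloor$ with $c\le1$ small. If $L<2\ell$, the asserted bound exceeds one for large $C$ and there is nothing to prove. Otherwise, all but $CLn^{d-1}$ of the cubes $S$ lie in at least $(L/2)^d$ cubes $B\subset\Lambda$ of side $L$. Summing Lemma 4 over $B$ and using Lemma 3 bounds the left hand side by
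$$
CL/n+Ce^{CL^d}t^{-1/2}+CL^{-d}+C^{\ell^d}L^{-1/2}.
$$
For small $c$ we have $e^{CL^d}\le t^{1/4}$. Also $L/n\le1/a$. Each term is therefore at most $C^{\ell^d}a^{-1/2}$. ∎

## Appendix C: Proofs of Theorems 2 and 3

For a cube $b$ and a site $v\in b$ define
$$
f_{v,b}=\mathbb P(X_v\in\cdot\mid Y_b),\qquad F_{v,b}=\mathbb P(X_v\in\cdot\mid Y_b,X_{b^c}).
$$
The second is the marginal at $v$ of $\Gamma_b(\cdot\mid X_{\partial b},Y_b)$. Define $\rho_{v,b}$ and $\rho^+_{v,b}$ in the same way, but with $Y_v$ omitted from the conditioning. The corresponding predictive densities of $Y_v$ are $q_{v,b}=\rho_{v,b}\,g$ and $q^+_{v,b}=\rho^+_{v,b}\,g$. Put
$$
\gamma(v,b)=\mathbb E\|F_{v,b}-f_{v,b}\|,\qquad
\iota(v,b)=I(Y_v;X_{b^c}\mid Y_{b\setminus v})=\mathbb E\log\frac{q^+_{v,b}(Y_v)}{q_{v,b}(Y_v)} .
$$
Note that $0\le\iota\le\log|E|$. We write $\gamma_\ell(v)$ and $\iota_\ell(v)$ when $b=b_\ell(v)$, and $\bar\gamma_\ell$ and $\bar\iota_\ell$ for their averages over $v\in\Lambda$.

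**Lemma 5.** *We have $\gamma(v,b)\le C\,\iota(v,b)^{1/2}$. If $v\in b'\subset b$, then*
$$
\mathbb E\|\rho_{v,b}-\rho_{v,b'}\|^2+\mathbb E\|\rho^+_{v,b}-\rho^+_{v,b'}\|^2\le C\big(\iota(v,b')-\iota(v,b)\big). \tag{C-1}
$$
*In particular $\iota(v,b)$ decreases as $b$ grows.*

*Proof.* Lemma 1(ii) gives $\gamma(v,b)\le2\,\mathbb E\|\rho^+_{v,b}-\rho_{v,b}\|$. Lemma 1(i) and Pinsker's inequality then give the first claim.

For the second, consider the increasing σ-fields
$$
\sigma(Y_{b'\setminus v})\subset\sigma(Y_{b\setminus v})\subset\sigma(Y_{b\setminus v},X_{b^c})\subset\sigma(Y_{b\setminus v},X_{b'^c}).
$$
The predictive densities of $Y_v$ given these are $q_{v,b'}$, $q_{v,b}$, $q^+_{v,b}$ and $q^+_{v,b'}$. Hence
$$
\iota(v,b')-\iota(v,b)=\mathbb ED(q_{v,b}\|q_{v,b'})+\mathbb ED(q^+_{v,b'}\|q^+_{v,b}).
$$
Apply Pinsker's inequality and Lemma 1(i) again. ∎

A superscript $\eta$ will indicate that the kernel is $\Phi_\eta$.

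**Lemma 6.** *In every dimension, $\int_0^{1/2}\bar\iota^{\,\eta}_\ell\,d\eta\le C/\ell$ for $1\le\ell\le n$.*

*Proof.* Let $b$ be a cube of side $\ell$. Give each site $v\in b$ its own perturbation level $\eta_v$, and let $J$ be the resulting value of $I(Y_b;X_{b^c})$. By the Markov property, $0\le J\le|\partial b|\log|E|$.

The function $J$ is smooth when all the levels lie in $(0,1)$, and it is convex in each $\eta_v$. Setting $\eta_v=1$ deletes the observation at $v$. Comparing the tangent with the chord to $\eta_v=1$ gives, when all the levels equal $\eta$,
$$
-\frac{\partial J}{\partial\eta_v}\ge\frac{\iota^\eta(v,b)}{1-\eta}\ge\iota^\eta_\ell(v).
$$
The last step uses $b\subset b_\ell(v)$. Summing over $v$ and integrating gives $\int_0^{1/2}\sum_{v\in b}\iota^\eta_\ell(v)\,d\eta\le C\ell^{d-1}$. Finally, cover $\Lambda$ by at most $(2n/\ell)^d$ such cubes. ∎

**Lemma 7.** *Let $d\le2$ and $m\ge2$. If $n\ge m^{m+1}$, then $\bar\iota_{m^m}\le C(\log m)^{-1/2}$.*

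*Proof.* Let $b$ be a cube of side $\ell$ and put $N=\ell^d$. Consider the relative log likelihood
$$
G=\log\frac{p(Y_b\mid X_{b^c})}{p(Y_b)},
$$
where both densities are those of the true model. By Lemma 2,
$$
|G|\le C\ell^{d-1}\le C\sqrt N. \tag{C-2}
$$
This is the only place where $d\le2$ is used.

Let $\mathbb P_\eta$ be the law under which the observations in $b$ have kernel $\Phi_\eta$. We keep the function $G$ unchanged, so that it is misspecified under $\mathbb P_\eta$. As a function of $Y_v$, $G$ equals $\log(q^+_{v,b}/q_{v,b})(Y_v)$ plus a term that does not involve $Y_v$. Differentiating one site at a time gives
$$
\frac{d}{d\eta}\mathbb E_\eta G=-\sum_{v\in b}\mathbb E_\eta A_{v,b},\qquad
A_{v,b}=\int\big(g(X_v,y)-1\big)\log\frac{q^+_{v,b}(y)}{q_{v,b}(y)}\,u(dy). \tag{C-3}
$$

These variables have three properties. First, $|A_{v,b}|\le C$ by Lemma 1(iii). Second,
$$
\mathbb EA_{v,b}\ge\iota(v,b). \tag{C-4}
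$$
Indeed, the part of the integral containing $g$ has mean $\iota(v,b)$. The other part has nonnegative mean by Jensen's inequality, because $\mathbb E[q^+_{v,b}(y)/q_{v,b}(y)]=1$. Third, Lemma 1(iii) and (C-1) give, for $v\in b'\subset b$,
$$
\mathbb E|A_{v,b}-A_{v,b'}|^2\le C\big(\iota(v,b')-\iota(v,b)\big). \tag{C-5}
$$

The density of $\mathbb P_\eta$ with respect to $\mathbb P$ is $\prod_{v\in b}\big(1+\eta(g(X_v,Y_v)^{-1}-1)\big)$. Given $X$, its factors are independent, with mean one and second moment at most $1+M\eta^2$. Two bounds follow. The density has $L^2(\mathbb P)$ norm at most $e^{M\eta^2N/2}$. Moreover, the laws of $(X,Y_{b'})$ under $\mathbb P_\eta$ and $\mathbb P$ are within $C\eta|b'|^{1/2}$ of each other.

Let $1\le k\le\ell$ and $1\le K\le\sqrt N$, and suppose that $\eta\le K/\sqrt N$. Take $v$ with $b'=b_k(v)\subset b$. The variable $A_{v,b'}$ is a function of $(X,Y_{b'})$, and $b\subset b_\ell(v)$. So (C-4) for $b'$, (C-5) and the Cauchy–Schwarz inequality give
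$$
\mathbb E_\eta A_{v,b}\ge\iota_k(v)-CK(k/\ell)^{d/2}-Ce^{MK^2}\big(\iota_k(v)-\iota_\ell(v)\big)^{1/2}.
$$
The remaining sites form a fraction at most $Ck/\ell$ of $b$.

Integrate (C-3) over $0\le\eta\le K/\sqrt N$, use (C-2) and divide by $K\sqrt N$. Writing $\langle\cdot\rangle_b$ for an average over $b$, we obtain
$$
\langle\iota_k\rangle_b\le\frac CK+CK(k/\ell)^{1/2}+Ce^{MK^2}\langle\iota_k-\iota_\ell\rangle_b^{1/2}. \tag{C-6}
$$

We may assume that $m$ is large. The sequence $\bar\iota_{m^j}$, $0\le j\le m$, is nonincreasing and lies in $[0,\log|E|]$. Hence for some $j<m$ the scales $k=m^j$ and $\ell=m^{j+1}$ satisfy $\bar\iota_k-\bar\iota_\ell\le C/m$. Disjoint cubes of side $\ell$ fill all but a fraction $d/m$ of $\Lambda$. Averaging (C-6) over these cubes and using Jensen's inequality gives
$$
\bar\iota_{m^m}\le\bar\iota_k\le\frac CK+Ce^{CK^2}m^{-1/2}.
$$
Take $K=c(\log m)^{1/2}$ with $c$ small. ∎

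The next lemma transfers these bounds to the sampler.

**Lemma 8.** *For every $d$, every $\ell\ge1$ and every $t\ge4$,*
$$
\mathrm{Err}\le2\bar\gamma_\ell+C\ell^{-d}+C^{\ell^d}a^{-1/2}. \tag{C-7}
$$

*Proof.* We first prove (C-7) with $\hat\pi_v$ replaced by $\bar\pi_v=\mathbb P(\sigma_v\in\cdot\mid Y_\Lambda)$. Let $b=b_\ell(v)$ and suppose that $b^+\subset\Lambda$. The excluded sites form a fraction at most $C\ell/n$ of $\Lambda$, which is absorbed by the last term of (C-7).

Write $F=F_{v,b}$ and $f=f_{v,b}$, regarded as fixed functions. The marginal of $\bar\nu\Gamma_b$ at $v$ is $\mathbb E[F(\sigma_{\partial b},Y_b)\mid Y_\Lambda]$. By Jensen's inequality,
$$
\mathbb E\|\bar\pi_v-f(Y_b)\|\le\delta(b)+\mathbb E\|F(\sigma_{\partial b},Y_b)-f(Y_b)\| .
$$
The last integrand takes values in $[0,1]$ and depends only on $(\sigma_{b^+},Y_{b^+})$. Its mean is therefore at most
$$
\gamma_\ell(v)+\big\|\mathrm{Law}(\sigma_{b^+},Y_{b^+})-\mathrm{Law}(X_{b^+},Y_{b^+})\big\| .
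$$
The exact posterior marginal is $\mathbb E[F(X_{\partial b},Y_b)\mid Y_\Lambda]$, so it is within $\gamma_\ell(v)$ of $f(Y_b)$ in mean. Averaging over $v$ and applying Lemma 3 and Theorem 1 proves (C-7) for $\bar\pi$.

To treat a single run, put $J=\lfloor\sqrt t\rfloor$ and split the first $J^2$ states into $J$ consecutive batches of length $J$. The remaining states change $\hat\pi_v$ by at most $C/J$.

Fix the auxiliary randomness used to reach the first state of a batch. This randomness is independent of $(X,Y)$, and once it is fixed that state is a function of the data. So the conditional mean of the batch average, given the data and this randomness, is the quantity $\bar\pi_v$ for a sampler of $J$ sweeps. The bound just proved applies to it, and $a(J,n)\ge c\,a(t,n)$.

The batch averages minus their conditional means are bounded martingale differences. Their average has expected norm at most $CJ^{-1/2}\le Ca^{-1/2}$. This proves (C-7). ∎

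*Proof of Theorem 2.* Take $\ell=m^m$. Lemmas 5, 7 and 8 give, for $n\ge m^{m+1}$,
$$
\mathrm{Err}\le C(\log m)^{-1/4}+C^{\ell^d}a^{-1/2}. \tag{C-8}
$$
Choose $m$ so that the first term is at most $\delta/2$. Then choose $t_0$ and $n_0\ge m^{m+1}$ so that the second term is also at most $\delta/2$. ∎

*Proof of Theorem 3.* For $b=b_\ell(0)$ let
$$
R_\ell(\eta)=\mathbb E|\delta_{X_0}-f^\eta_{0,b}|^2,\qquad R^+_\ell(\eta)=\mathbb E|\delta_{X_0}-F^\eta_{0,b}|^2 .
$$
As $\ell\to\infty$, $R_\ell$ decreases to $R$ and $R_\ell^+$ increases to a limit $R^+\le R$. All these functions are nondecreasing in $\eta$, because a higher noise level is obtained from a lower one by further independent replacements. Since $R_\ell-R_\ell^+=\mathbb E|F^\eta_{0,b}-f^\eta_{0,b}|^2$, we have
$$
c\,\gamma^\eta_\ell(0)^2\le R_\ell(\eta)-R^+_\ell(\eta)\le C\gamma^\eta_\ell(0). \tag{C-9}
$$

By (A4) and Lemma 6, $\iota^\eta_\ell(0)$ decreases to zero for almost every $\eta\in(0,1/2)$. Lemma 5 and (C-9) then give $R^+=R$ almost everywhere on this interval. Letting $\eta'$ increase to $\eta$ through such points shows that $R^+(\eta)\ge R(\eta-)$ for every $\eta\in(0,1/2]$.

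In (C-7), let $t,n\to\infty$ and then $\ell\to\infty$. By (C-9),
$$
\limsup_{t,n\to\infty}\mathrm{Err}^\eta\le C\big(R(\eta)-R^+(\eta)\big)^{1/2}\le C\big(R(\eta)-R(\eta-)\big)^{1/2}.
$$
A monotone function has at most countably many jumps, so (i) follows.

For (ii), the data $Y^\eta_\Lambda$ are a randomised function of $Y_\Lambda$. The mean squared distance between the two posteriors is therefore the difference of their risks. If $b_\ell(v)\subset\Lambda$, this gives
$$
\mathbb E\big|\mathbb P(X_v\in\cdot\mid Y_\Lambda)-\mathbb P(X_v\in\cdot\mid Y^\eta_\Lambda)\big|^2\le R_\ell(\eta)-R(0).
$$
Average over $v$, then let $n\to\infty$ and $\ell\to\infty$. Together with (i) and $R(\eta-)\ge R(0)$, this proves the stated bound.

Finally, each $R_\ell$ is continuous in $\eta$, since it involves finitely many observations. Hence $\limsup_{\eta\to0}R(\eta)\le R_\ell(0)$ for every $\ell$, and so $R(\eta)\to R(0)$. ∎

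## Appendix D: Proofs of Theorems 4 and 5

*Proof of Theorem 4.* Choose $c$ so small that $C^{\ell^d}\le a^{1/4}$ whenever $\ell\le c(\log a)^{1/d}$.

For (i), let $m$ be the largest integer with $m^m\le c(\log a)^{1/d}$. For large $a$ we have $n\ge a^2\ge m^{m+1}$ and $\log m\ge c\log\log\log a$. The claim follows from (C-8).

For (ii), take $\ell=\lfloor c(\log a)^{1/d}\rfloor$. Lemmas 5, 6 and 8 and Jensen's inequality give
$$
\int_0^{1/2}\mathrm{Err}^\eta\,d\eta\le C\ell^{-1/2}+a^{-1/4}\le C(\log a)^{-1/(2d)}. \qquad ∎
$$

*Proof of Theorem 5.* Let $\hat\Gamma_B$ be (1) with $\hat U$ in place of $U$. The entropy argument in Lemma 3 is carried out for fixed data, so that lemma holds with $\hat\Gamma_B$ in place of $\Gamma_B$. For a cube $B$ of side $L$, the ratio $\hat\Gamma_B/\Gamma_B$ lies between $e^{-C\epsilon L^d}$ and $e^{C\epsilon L^d}$.

In Lemma 4, define $\tilde\sigma$ using $\hat\Gamma_B$. The right hand side of (B-2) then gains the term $C\epsilon L^d$, which is at most $CL^{d-1}$ when $L\le1/\epsilon$. Thus Theorem 1 holds with $a$ replaced by $a'=\min\{a,1/\epsilon\}$.

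In Lemma 8, the marginal of $\hat\Gamma_b$ at $v$ differs from $F$ by at most $C\epsilon\ell^d$. This is absorbed by the term $C^{\ell^d}(a')^{-1/2}$. Lemmas 5–7 concern only the true model, so the proof of Theorem 4 applies without further change. ∎
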